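# The quasi-redirecting boundary: counterexamples, and the mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qing and Rafi asked whether the quasi-redirecting boundary of a finitely generated group is always defined, whether it is always compact, and whether its metrizability forces hyperbolicity relative to mono-directional subgroups. We answer all three questions negatively. The boundary fails to be defined even for a cocompactly cubulated group. In the positive direction, we prove that it is defined for mapping class groups and right-angled Artin groups. For mapping class groups, and for right-angled Artin groups with connected defining graph, we determine its points, order and topology.

## 1. Introduction

The quasi-redirecting boundary $\partial G$ of Qing and Rafi [QR] is a quasi-isometry invariant generalization of the Gromov boundary. Its underlying set is a poset $P(G)$ of classes of quasi-geodesic rays. Its topology is defined under two uniformity assumptions, recalled in §2. The introduction of [QR] poses two questions.

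1. (Question D.) Is $\partial G$ defined for every finitely generated group? Is it always compact?
2. If $\partial G$ is defined and metrizable, is $G$ hyperbolic relative to mono-directional subgroups, that is, subgroups with one-point boundary?

It also predicts that mapping class groups and irreducible right-angled Artin groups behave like the Croke–Kleiner group.

The previously known results on these questions are positive. Qing and Rafi treated the Croke–Kleiner group. They also treated groups hyperbolic relative to mono-directional subgroups, whose boundaries are compact and metrizable. Nguyen and Qing [NQ] proved existence for a large class of admissible groups, right-angled Artin groups defined by trees, planar right-angled Coxeter groups, and groups hyperbolic relative to subgroups whose boundaries exist. They asked about acylindrically hyperbolic and hierarchically hyperbolic groups. Nguyen [Ng] proved existence for groups of linear divergence and for all finitely generated 3-manifold groups.

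**Theorem A.** *There is a compact nonpositively curved cube complex whose fundamental group fails Assumption 2 of [QR]. Its quasi-redirecting boundary is therefore not defined.*

**Theorem B.** *There is a two-generator $C'(1/6)$ group whose quasi-redirecting boundary is defined and metrizable, but not compact. This group is not hyperbolic relative to mono-directional subgroups.*

For the third theorem, let $(G,Y)$ be one of the following:

* the mapping class group of an orientable surface of genus $g$ with $n$ punctures, where $3g-3+n\ge2$, and its curve graph;
* a right-angled Artin group whose defining graph is connected and has an edge, and its extension graph.

Map $G$ to the hyperbolic graph $Y$ by an orbit map. Write $|x|$ for word length, $D(x)=d_Y(1,x)$, and $(\cdot|\cdot)$ for the Gromov product in $Y$ based at $1$. For $\lambda\in\partial Y$ put
$$F_\lambda(r)=\min\{|x| : x\in G,\ (x|\lambda)\ge r\}.$$
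Let $\Lambda$ be the set of $\lambda$ for which $F_\lambda$ is *subexponential*, meaning that $\sup_{r\ge 0}F_\lambda(r)e^{-\varepsilon r}<\infty$ for every $\varepsilon>0$. For mapping class groups, $\Lambda$ is a set of ending laminations.

**Theorem C.** *For these groups $\partial G$ is defined, and the following hold.*

1. *$P(G)=\Lambda\sqcup\{\infty\}$. The element $\infty$ is the greatest, and distinct elements of $\Lambda$ are incomparable.*
2. *A ray $\alpha$ has class in $\Lambda$ if and only if $D(\alpha(t))/\log t\to\infty$. Its class is then its limit in $\partial Y$.*
3. *The only neighbourhood of $\infty$ is $\partial G$, so $\partial G$ is compact. The set $\Lambda$ is open.*
4. *For $\lambda_k,\lambda\in\Lambda$, we have $\lambda_k\to\lambda$ in $\partial G$ if and only if $\lambda_k\to\lambda$ in $\partial Y$ and $\sup_{k,r}F_{\lambda_k}(r)e^{-\varepsilon r}<\infty$ for every $\varepsilon>0$.*

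Applying [NQ, Theorem D] to free products, it follows that $\partial G$ is defined for every right-angled Artin group.

The group in Theorem B is not finitely presented. We do not decide whether there is a finitely presented example, or whether Assumption 1 can fail for a group.

Sections 3, 4 and 5 depend only on §2, and each has its own notation.

## 2. Escaping paths

### 2.1. Definitions

Let $X$ be a Cayley graph of an infinite finitely generated group $G$, and put $|x|=d(1,x)$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative constants.

A *$q$-quasi-geodesic* is a $q$-Lipschitz path $\gamma$ with $d(\gamma(s),\gamma(t))\ge |s-t|/q-q$. A *$q$-ray* is one defined on $[0,\infty)$ and starting at $1$. Using one integer constant instead of the pairs of constants in [QR] changes none of the notions below.

A ray $\alpha$ is *$q$-redirected to $\beta$ at radius $r$* if some $q$-ray agrees with $\alpha$ until it reaches norm $r$ and eventually coincides with $\beta$, up to a time shift. Write $\alpha\preceq\beta$ if one $q$ works for all $r$. This relation is transitive, with control on the constants [QR, Lemma 3.2]. The associated poset is $P(G)$.

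Every point of $X$ lies on a $q_0$-ray for some uniform $q_0$, and for every ray $\alpha$ there is a geodesic ray $\preceq\alpha$ [QR, Lemmas 2.5 and 3.5]. The boundary is *defined* when the following hold.

* **Assumption 1.** After enlarging $q_0$, every class $\mathbf a$ contains a $q_0$-ray $\alpha_{\mathbf a}$.
* **Assumption 2.** For every $\mathbf a$ there is a function $f_{\mathbf a}$ such that every $q$-ray $\beta\preceq\alpha_{\mathbf a}$ can be $f_{\mathbf a}(q)$-redirected to $\alpha_{\mathbf a}$ at every radius.

By transitivity, Assumption 2 does not depend on the choice of ray in $\mathbf a$.

A neighbourhood basis at $\mathbf a$ is given by the sets $\mathcal U(\mathbf a,r)$. This set consists of the classes in which, for every $q$, all $q$-rays can be $\bar f_{\mathbf a}(q)$-redirected to $\alpha_{\mathbf a}$ at radius $r$. Here $\bar f_{\mathbf a}$ is any sufficiently large function. The topology does not depend on its choice, and for fixed $r$ only boundedly many $q$ impose a condition [QR, §5].

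### 2.2. Straightening

A path $\gamma$ is *$C$-escaping* if it starts at $1$, is $C$-Lipschitz, and satisfies $|\gamma(t)|\ge t/C-C$. This is much easier to check than being a quasi-geodesic, and it is enough for redirection.

**Lemma 2.1.** *For every $C\geq 1$ there is $q$ with the following property. Let $\gamma:[0,T']\to X$ be a $C$-escaping path that ends on a $C$-ray $\beta$. Suppose that $\gamma|_{[0,T]}$ is a $C$-quasi-geodesic. Then some $q$-ray agrees with $\gamma$ on $[0,T/q-q]$ and eventually coincides with $\beta$.*

*Proof.* Continue $\gamma$ along $\beta$. If $\gamma(T')=\beta(s)$, then $Cs\ge T'/C-C$. So the extended path is escaping, with a constant that depends only on $C$ and that we again call $C$.

Form a proper geodesic space $X'$ as follows. Take $X$ with its metric multiplied by $2C$, and a disjoint half-line $[0,\infty)$. Join each integer $n\ge0$ to $\gamma(n)$ by a segment of length $C^2$. Map $X'$ to $X$ by the identity on $X$, by $\gamma$ on the half-line, and by collapsing the added segments. This map is a Lipschitz quasi-isometry, with constants depending only on $C$.

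A geodesic in $X'$ from $0$ to an integer $N$ consists of intervals in the half-line and *jumps* through $X$. A jump from $s$ to $t$ has length
$$2C^2+2C\,d(\gamma(s),\gamma(t))\le\min\{|s-t|,\,t\}.$$
The bound by $|s-t|$ shows that $s,t$ do not both lie in $[0,T]$ and do not both lie in $[T',\infty)$. The bound by $t$ gives $d(\gamma(s),\gamma(t))\le t/(2C)$. Since $\gamma$ is escaping, this implies
$$\min\{s,t\}\ge \frac{\max\{s,t\}}{2C^2}-1.$$
Thus every jump has both ends in $[T/(2C^2)-1,\,N_0]$, where $N_0=\lceil2C^2(T'+1)\rceil$.

It follows that a geodesic from $0$ to $N_0$, followed by $[N_0,\infty)$, is a geodesic ray in $X'$. Its image in $X$ is the required ray. ∎

**Corollary 2.2.** *There is a function $f$ with the following property. Suppose that $\alpha,\beta$ are $q$-rays, and that there are $x_n\in\alpha$ with $|x_n|\to\infty$ and $d(x_n,\beta)=o(|x_n|)$. Then each ray can be $f(q)$-redirected to the other at every radius.*

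*Proof.* Follow one ray, cross to the other along one of these short geodesics, and apply Lemma 2.1. ∎

A *limit ray* of a sequence of classes $\mathbf b_n$ is a locally uniform limit of $q$-rays $\beta_k\in\mathbf b_{n_k}$, with $q$ fixed and $n_k\to\infty$.

**Lemma 2.3.** *Suppose that $\partial G$ is defined. Then $\mathbf b_n\to\mathbf a$ if and only if every limit ray $\beta$ of $(\mathbf b_n)$ satisfies $\beta\preceq\alpha_{\mathbf a}$.*

*Proof.* Suppose that two $q$-rays are within distance $1$ at time $T$, and that the second can be $q'$-redirected to $\alpha_{\mathbf a}$ after time $T$. Stepping across at time $T$ and applying Lemma 2.1 redirects the first ray as well. The constant depends only on $q,q',q_0$, and the radius tends to infinity with $T$.

If $\mathbf b_n\to\mathbf a$ and $\beta_k\to\beta$, this transfers the redirections of the $\beta_k$ to $\beta$.

Conversely, suppose that $\mathbf b_n\notin\mathcal U(\mathbf a,r)$ for infinitely many $n$. For some fixed $q$ there are $q$-rays $\beta_k\in\mathbf b_{n_k}$ witnessing this. By Arzelà–Ascoli we may assume that $\beta_k\to\beta$. If $\beta\preceq\alpha_{\mathbf a}$, its $f_{\mathbf a}(q)$-redirections transfer to $\beta_k$ for large $k$. Since $\bar f_{\mathbf a}$ is sufficiently large, this is a contradiction. ∎

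### 2.3. Moving through flats

Call commuting elements $z,z'$ *linked* if $(m,n)\mapsto z^mz'^n$ is a quasi-isometric embedding of $\mathbb Z^2$. Fix a finite set $Z\subset G$ in which each element is linked to another. For $z\in Z$, the *line* $\ell(g,z)$ is the path through the points $gz^n$ obtained by repeating a fixed word for $z$. We use two moves, with constants depending only on $Z$.

**Take-off.** *For $x\in G$ and $z\in Z$, there is a sign such that $|xz^{\pm n}|\gtrsim|x|+n$ for all $n\ge0$.*

Indeed, suppose that $|xz^n|$ and $|xz^{-m}|$ are both less than $\varepsilon|x|$, with $m,n\geq0$. Then $m+n\lesssim\varepsilon|x|$, and hence $|x|\lesssim\varepsilon|x|$. This is impossible for small $\varepsilon$. So in one direction the norm stays at least $\varepsilon|x|$. Combine this with $|xz^{\pm n}|\ge|z^n|-|x|$.

**Flat move.** *If $z,z'$ are linked and $N/(1+|g|)$ is sufficiently large, then $gz^{\pm N}$ is joined to $gz'^{\pm N}$, for any signs, by a path of length $O(N)$ on which the norm is $\gtrsim N$.*

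Use the two sides of the square that meet at $gz^{\pm N}z'^{\pm N}$.

Call $\ell(g,z)$ and $\ell(g',z')$ *adjacent* if either $g=g'$ and $z,z'$ are linked, or $\sup_n d(gz^n,g'z'^n)<\infty$.

**Lemma 2.4.** *Suppose that $\ell(x,z)$ is joined to $\ell(1,z)$ by a finite chain of adjacent lines. Then every $C$-escaping path ending at $x$ extends to a $C'$-escaping path ending at a positive power of $z$. The constant $C'$ depends only on $C$ and $Z$.*

*Proof.* Take off along $\ell(x,z)$. On each line $\ell(g,z')$ of the chain, travel outwards at unit speed to $gz'^{\pm N}$. Choose $N$ so large that the total elapsed time is at most $2|z'|N$. Also choose it so large that the norms of all base points of the chain, and all the finite distances between its consecutive lines, are negligible compared with $N$.

Now pass to the next line by a flat move or a short geodesic. During this passage both time and norm are $\asymp N$, with constants depending only on $Z$. So the constants do not accumulate along the chain. Two more flat moves correct the final sign. ∎

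## 3. Proof of Theorem A

We construct geodesic rays $\alpha_j\preceq\zeta$ whose best redirecting constants are unbounded. A redirection of $\alpha_j$ will have to catch up with a prescribed infinite word $\eta_j$, and this will get harder as $j$ grows. A single finite machine generates all the words $\eta_j$.

We use an arithmetic encoding of machines in the spirit of Conway [Co] and Aanderaa–Cohen [AC], the Rips construction [Ri], and the spiral paths of [QR].

### 3.1. A machine

Let $\mathcal P$ consist of the following eight letters. Each $p\in\mathcal P$ acts on $\mathbb Z$ by the partial injection $s\mapsto\lambda_ps$, with the stated domain.

| $p$ | $\lambda_p$ | domain | image |
|---|---|---|---|
| $x_1$ | $9/2$ | multiples of $22$ | multiples of $99$ |
| $e_1$ | $13/11$ | odd multiples of $11$ | odd multiples of $13$ |
| $x_2$ | $2/3$ | multiples of $39$ | multiples of $26$ |
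| $e_2$ | $17/13$ | multiples of $13$ prime to $21$ | multiples of $17$ prime to $21$ |
| $x_3$ | $7/5$ | multiples of $85$ | multiples of $119$ |
| $e_3$ | $19/17$ | multiples of $17$ prime to $5$ | multiples of $19$ prime to $5$ |
| $x_4$ | $5/7$ | multiples of $133$ | multiples of $95$ |
| $e_4$ | $11/19$ | multiples of $19$ prime to $21$ | multiples of $11$ prime to $21$ |

Let $M$ be the product of the primes up to $19$. Every domain is $M$-periodic, and every $\lambda_pM$ is an integer.

These maps define a labelled directed graph on $\mathbb Z$. Consider the products of exactly one of $11,13,17,19$ with nonnegative powers of $2,3,5,7$. They form a union of components. The table shows that each such number has at most one incoming edge and at most one outgoing edge.

The number $s_j=33\cdot5^j$ has no incoming edge. Reading words from left to right, the word $e_1x_2^me_2x_3^je_3x_4^je_4x_1^m$ takes $11\cdot3^m5^j$ to $11\cdot3^{2m}5^j$. So the component of $s_j$ is a ray starting at $s_j$, with label
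$$\eta_j=\prod_{k\ge0}\big(e_1\,x_2^{2^k}\,e_2\,x_3^j\,e_3\,x_4^j\,e_4\,x_1^{2^k}\big).$$

Call $x_1,x_2$ *fast* and the other six letters *slow*. Each block of $\eta_j$ contains $J=2j+4$ slow letters. Hence
$$\text{a prefix of $\eta_j$ with at most $i$ slow letters has length at most } i+4\cdot2^{i/J}.\tag{3.1}$$

### 3.2. A hyperbolic group

Let $A$ be generated by $n_1,n_2,\tau$ and $\mathcal P$, with relations
$$\tau^{\pm1}n_i\tau^{\mp1}=U_{i,\pm},\qquad p^{-1}\,\tau^MU_p\,p=\tau^{\lambda_pM}U'_p\quad(p\in\mathcal P).$$
As in [Ri], the $U$'s are long words in $n_1,n_2$, chosen so that the presentation is $C'(1/6)$ and no relator is a proper power. For example, take the words $\prod_{l=1}^{100}n_1n_2^{k+100h+l}$ for $1\le h\le20$, with $k$ sufficiently large. Then $A$ is torsion-free and hyperbolic.

Let $V$ be the group with generators $n_1,n_2,\tau$ and the first four relations. The exponent sum of $\tau$ is a homomorphism $\chi:V\to\mathbb Z$ with kernel $\langle n_1,n_2\rangle$. Put $g_p=\tau^MU_p$ and $g_p'=\tau^{\lambda_pM}U_p'$. These have infinite order in $V$, so $A$ is a multiple HNN extension of $V$ with relations $g_pp=pg'_p$. Its edge groups are cyclic, so $V$ is quasiconvex in $A$.

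The subgroup $H=\langle\mathcal P\rangle$ is free, and killing $V$ is a retraction $r:A\to H$. Thus $H$ is quasiconvex and $H\cap V=1$.

The subgroup $H$ is also malnormal. If $1\ne h\in H$ and $g^{-1}hg\in H$, then $g\,r(g)^{-1}$ centralizes $h$. This centralizer is infinite cyclic and $r$ is injective on it, so $g=r(g)$.

Let $v\in V$ act on $\mathbb Z$ by $s\mapsto s+\chi(v)$. Every word in $V\cup\mathcal P^{\pm1}$ now defines a partial injection of $\mathbb Z$. By periodicity, $g_p^np$ and $p\,g_p'^{\,n}$ define the same partial injection.

By the normal form theorem for HNN extensions, all reduced words representing $a\in A$ therefore define the same partial injection $\varphi_a$. Removing a pinch can only extend the partial map. So every word representing $a$ defines a restriction of $\varphi_a$. Consequently
$$K=\{a\in A:\varphi_a(0)=0\}$$
is a subgroup.

**Lemma 3.1.**

1. *$K$ is finitely generated.*
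2. *There is $C_0$ such that, for all $j$ and all $a\in\tau^{-s_j}K$, every point of $H$ nearest to $a$ is within $C_0$ of a prefix of $\eta_j$.*

*Proof.* (1) Read a reduced word for an element of $K$, starting at $0$. This writes the element as a product of terms $\tau^s\sigma\tau^{-s'}$, where $\sigma\in V\cup\mathcal P^{\pm1}$ takes $s$ to $s'$.

If $\sigma\in V$, the term lies in $\ker\chi$. If $\sigma=p$, write $s=s_0+nM$ with $0\le s_0<M$. The relation $g_p^np=pg_p'^{\,n}$ gives
$$\tau^sp\,\tau^{-\lambda_ps}\in(\ker\chi)\,\tau^{s_0}p\,\tau^{-\lambda_ps_0}\,(\ker\chi).$$
The terms with $\sigma=p^{-1}$ are inverses of these. So $K$ is generated by $n_1,n_2$ and finitely many elements $\tau^{s_0}p\,\tau^{-\lambda_ps_0}$.

(2) In the Bass–Serre tree of $A$, the vertices $hV$ with $h\in H$ span a copy of the Cayley tree of $H$. Let $uV$, with $u\in H$, be the vertex of this subtree nearest to $aV$.

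Then $a$ has a reduced word that begins with the freely reduced word $u$. Since $\varphi_a(s_j)=0$, the word $u$ can be read from $s_j$. It is therefore a prefix of $\eta_j$.

Every path from $a$ to $H$ meets $uV$. So a point of $H$ nearest to $a$ is also nearest to some point of $uV$. The projection of $V$ to $H$ is bounded, because these subgroups are quasiconvex and intersect trivially. Translating by $u$ proves the claim. ∎

### 3.3. The group

Choose nontrivial generators $k_1,\dots,k_m$ of $K$. With $p$ ranging over the slow letters, define
$$B=\big\langle H,\ b,\ c,\ y_p\ \big|\ [b,x_1],\ [b,x_2],\ [c,b],\ [c,y_p],\ [c,py_pp^{-1}]\big\rangle,$$
$$A_1=A*_HB,\qquad G=\big\langle A_1,\ z,\ z_1,\dots,z_m\ \big|\ [z,z_i],\ [z,k_iz_ik_i^{-1}]\big\rangle .$$

Each of $H,A,B,A_1$ is a retract of $G$, by a map that kills some of the generators. So their Cayley graphs embed isometrically. The exponent sums of $b,c,y_p,z,z_i$ are homomorphisms $G\to\mathbb Z$.

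**Lemma 3.2.** *$G$ is the fundamental group of a compact nonpositively curved cube complex.*

*Proof.* By Wise [Wi], $A=\pi_1(Q,o)$ for such a complex $Q$. Fix a lift $\tilde o$ of the vertex $o$. We choose local isometries $Q'\to Q$ of compact complexes as follows.

* By [Ha], the quasiconvex subgroup $\langle x_1,x_2\rangle$ acts cocompactly on a convex subcomplex of $\widetilde Q$ containing $\tilde o$. Take the quotient.
* For each $g$ in the list of slow letters and elements $k_i$, take the finite convex hull of $\{\tilde o,g\tilde o\}$.

For each $Q'$, attach $Q'\times S^1$ to $Q$ along $Q'\times\{1\}$. The first attachment adds a generator $b$ commuting with $x_1,x_2$. Each of the others adds a free generator $y$, and the circles over its two marked vertices represent $y$ and $gyg^{-1}$. Finally add circles $c,z$ at $o$, and one square torus for each commutator relation involving $c$ or $z$. The fundamental group is now $G$.

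Attaching the products changes each vertex link by adding pairwise nonadjacent cone points over full subcomplexes. This preserves the flag condition. The last step adds link vertices $c^\pm,z^\pm$ and joins each of them, by single edges, to some of these cone points. This creates no triangles. So all links are flag. ∎

A subset is *Morse* if every $q$-quasi-geodesic with endpoints on it stays within a distance of it that depends only on $q$.

**Lemma 3.3.** *The subgroup $A_1$ is Morse in $G$. On any path from $A_1$ to $z^n$ with $n\ne0$, the last vertex in $A_1$ belongs to $K$.*

*Proof.* The presentation gives $G=W\rtimes A_1$, where $W$ is a right-angled Artin group. Its generators are $aza^{-1}$ and $az_ia^{-1}$ for $a\in A_1$. Call $a$ the *position* of such a generator. The positions of adjacent generators differ by right multiplication by $1$ or some $k_i^{\pm1}$. So they are within $L=\max|k_i|$ of each other.

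Write vertices as $wa$, with $w\in W$ and $a\in A_1$. An edge either changes $a$, or multiplies $w$ on the right by a letter at position $a$.

A *first letter* of $w$ is a letter $v^{\pm1}$ with which some reduced word for $w$ begins. Equivalently, the hyperplane dual to the edge $[1,v^{\pm1}]$ separates $1$ from $w$. This description gives the following standard facts.

* The first letters of $w$ form a clique.
* Along an edge, the set of first letters changes by at most one element.
* If $v^{\pm1}$ is gained or lost along an edge, then both ends have $w\in\langle\operatorname{st}v\rangle$, and $a$ is the position of $v$.

Along a path outside $A_1$, consecutive sets of first letters intersect. So all these letters have positions in one left coset of $K$. This proves the second assertion.

For $g=wa\notin A_1$, let $\pi(g)$ be the position of a first letter of $w$. Let $\pi$ be the identity on $A_1$. Then $\pi$ is $2L$-Lipschitz, so $d(g,\pi g)\le(2L+1)\,d(g,A_1)$.

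Consider a path from $g$ to $g'$ that stays at distance at least $R\ge1$ from $A_1$, and suppose that $d(\pi g,\pi g')>2L$. The generators $v,v'$ that define $\pi g,\pi g'$ then have disjoint stars. The first letter chosen at $g$ is lost along the path, and the one chosen at $g'$ is gained. So the path contains vertices $h=wa$ and $h'=w'a'$ with $w\in\langle\operatorname{st}v\rangle$, $w'\in\langle\operatorname{st}v'\rangle$, and $a$ the position of $v$. Hence
$$d(h,h')\ge|w^{-1}w'|_W\ge|w|_W\ge \frac{d(h,a)}{2L+1}\ge\frac R{2L+1}.$$

Now take a $q$-quasi-geodesic of parameter length $\ell$ that stays at distance at least $R$ from $A_1$ and has endpoints at distance $R$. Cut it into pieces of length about $R/(4L+2)$. On each piece $\pi$ moves by at most $2L$. So the endpoints are at distance $O(R+q\ell/R)$. For $R$ large in terms of $q$, this bounds $\ell$. Thus $A_1$ is Morse. ∎

### 3.4. The rays

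Let $\zeta$ be the ray through the positive powers of $z$. Let $\alpha_j$ be a geodesic in $A$ from $1$ to $\tau^{s_j}$, followed by the ray through the points $\tau^{s_j}b^n$. The retraction to $A$ and the exponent sums show that all these rays are geodesic.

**Proposition 3.4.** *For every $j$ we have $\alpha_j\preceq\zeta$.*

*Proof.* Constants in this proof may depend on $j$, but not on the integer $R\geq2$. We construct an escaping path that begins with $b^R$ and ends in $\tau^{-s_j}K$.

For $u\in H$ and $p\in\mathcal P$, we can move from $ub^N$ to $upb^N$ as follows. If $p$ is fast, use one edge. If $p$ is slow, use
$$ub^N\to uc^N\to u(py_pp^{-1})^N\to up\,y_p^N\to up\,c^N\to up\,b^N.$$
The middle step is one edge, and each other step goes around two sides of a square. The total length is $O(N)$. At every point some exponent sum is at least $N$, so the norm is at least $N$.

Let $u_k$ be the product of the first $k$ blocks of $\eta_j$. Put $N_k=\lceil R(3/2)^k\rceil$, and let $\kappa$ be the least $k$ with $2^k\ge N_k$. For $k<\kappa$, the moves above, followed by a segment in the $b$-direction, join $u_kb^{N_k}$ to $u_{k+1}b^{N_{k+1}}$. This takes length $O(N_k)$, with norm at least $N_k$ throughout. Since the $N_k$ grow geometrically, the concatenation is escaping.

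Next descend from $u_\kappa b^{N_\kappa}$ to $u_\kappa$. By the retraction to $H$, the norm stays at least $|u_\kappa|\ge N_\kappa$.

Finally follow $u_\kappa\tau^{-i}$ for $0\le i\le\varphi_{u_\kappa}(s_j)$. Here the norm is at least $\max\{|u_\kappa|,|\tau^i|-|u_\kappa|\}\gtrsim|u_\kappa|+i$, because $\langle\tau\rangle$ is undistorted in $A$. The endpoint lies in $\tau^{-s_j}K$.

Translate this path by $\tau^{s_j}$ and prepend the initial segment of $\alpha_j$. We obtain uniformly escaping paths that follow $\alpha_j$ arbitrarily far and end in $K$.

For every $g$, the lines
$$\ell(g,z),\quad\ell(g,k_iz_ik_i^{-1}),\quad\ell(gk_i,z_i),\quad\ell(gk_i,z)$$
form a chain of adjacent lines. So $\ell(k,z)$ is joined to $\ell(1,z)$ for every $k\in K$. Lemmas 2.4 and 2.1 finish the proof. ∎

The inequality is strict, since $A_1$ is Morse and $d(z^n,A_1)=n$.

**Proposition 3.5.** *For every $q$ there is $j$ such that $\alpha_j$ cannot be $q$-redirected to $\zeta$ at all radii.*

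*Proof.* Suppose that a $q$-ray follows $\alpha_j$ to $\tau^{s_j}b^R$ and eventually coincides with $\zeta$. By Lemma 3.3, its last vertex in $A_1$ lies in $K$. After translating, we get a $q$-quasi-geodesic from $1$, through $b^R$, to some $a\in\tau^{-s_j}K$.

*Step 1: reduction to $B$.* Since $A_1$ is Morse, we can push this path into $A_1$, with constants depending only on $q$.

The subgroup $H$ is malnormal and quasiconvex, so $A$ is hyperbolic relative to $H$ [Bo, Theorem 7.11]. Hence $A_1$ is hyperbolic relative to $B$ [Da, Theorem 0.1]. We use two properties of a peripheral subgroup. It is Morse [DS, Lemma 4.15]. Also, every quasi-geodesic from a point to it passes uniformly near the nearest-point projection of that point [Si, §1].

The retraction $A_1\to A$ maps $B$ onto $H$. So a point of $H$ nearest to $a$ is also a point of $B$ nearest to $a$. By Lemma 3.1, the part of our path between $b^R$ and $a$ passes uniformly near a prefix $u$ of $\eta_j$. Cut the path there and push it into $B$.

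We obtain a $C$-quasi-geodesic $\gamma$ in $B$ from $1$, through $b^R$, to $u$. **The constant $C$ depends only on $q$, and not on $j$ or $R$.**

*Step 2: the estimate in $B$.* Introduce generators $y'_p=py_pp^{-1}$. This presents $B$ as a multiple HNN extension whose stable letters are the slow letters and whose edge groups are the $\langle y_p\rangle$. The base group contains $b,x_1,x_2$.

Let $h_1,\dots,h_\nu$ be the prefixes of $u$ that end in a slow letter, and let $p_i$ be the last letter of $h_i$. After passing $b^R$, the path $\gamma$ must cross the corresponding edges of the Bass–Serre tree in order. So there are times $R/C\le t_1\le\dots\le t_\nu$ and integers $m_i$ with
$$\gamma(t_i)=h_i\,y_{p_i}^{m_i}.$$
Let $t_{\nu+1}$ be the final time, and put $h_{\nu+1}=u$ and $m_{\nu+1}=0$.

There is a homomorphism $B\to\mathbb Z\wr H$ that fixes $H$, kills $b$ and $c$, and sends each $y_p$ to the lamp generator. The image of $\gamma(t_i)$ has value $m_i$ at the lamp $h_i$ and value $0$ at every other lamp. Therefore
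$$C(t_{i+1}-t_i)\ge|m_i|\quad(i\le\nu),\qquad |m_i|\ge t_i/C-C-|h_i|\quad(i\le\nu+1).$$

Put $\theta=1+1/(2C^2)$, and choose $j$ with $2^{1/J}\le\theta$. By (3.1) we can then choose $R$, independently of $u$, so that
$$C+|h_i|\le R\,\theta^{i-1}/(2C^2)\quad\text{for all }i.$$
If $t_i\ge R\theta^{i-1}/C$, it follows that $|m_i|\ge t_i/(2C)$, and, for $i\le\nu$, that $t_{i+1}\ge\theta t_i$. By induction $|m_{\nu+1}|>0$, a contradiction. ∎

Propositions 3.4 and 3.5 show that no value $f_{[\zeta]}(1)$ exists. Together with Lemma 3.2, this proves Theorem A. ∎

## 4. Proof of Theorem B

Put
$$R_n=ab^{m_n+1}ab^{m_n+2}\cdots ab^{2m_n},\qquad G_k=\langle a,b\mid R_1,\dots,R_k\rangle,\qquad G=\langle a,b\mid R_1,R_2,\dots\rangle .$$
Take $m_1=100$ and $m_{k+1}>2m_k$. A piece contains at most one $a$. So a piece of $R_n$ has length at most $5m_n\le5\sqrt{|R_n|}$. The presentations are therefore $C'(1/6)$, and each $G_k$ is hyperbolic.

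Let $M_k$ bound the Hausdorff distance in $G_k$ between a $k$-quasi-geodesic and a geodesic with the same endpoints. We require in addition that $m_{k+1}\ge M_k$.

Call an edge path *taut* if it has no backtracking and contains no part of a relator cycle whose complement is a concatenation of at most three pieces.

**Lemma 4.1.** *Every $q$-quasi-geodesic between vertices is at bounded Hausdorff distance from a taut quasi-geodesic with the same endpoints. The same holds for rays. All constants depend only on $q$.*

*Proof.* Lift the path to $G_k$, where $k\ge q$. The lift is again a $q$-quasi-geodesic. Replace it by a geodesic at Hausdorff distance at most $M_k$, and project back to $G$. A subpath of length $\ell$ of the new path has endpoints at distance at least
$$(\ell-2M_k)/q^2-q-2M_k.$$

Tautness with respect to $R_1,\dots,R_k$ holds because the lift is geodesic. A failure for $R_n$ with $n>k$ would give a subpath of length at least $m_n^2-15m_n$ whose endpoints are at distance at most $15m_n$. Since $M_k\le m_n$, this is impossible when $k$ is large in terms of $q$. ∎

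By [MW, Theorem 9.4], a reduced disc diagram over this presentation is a vertex, a single face, or a ladder, or else has at least three spurs or shells. Here a shell is a face whose boundary, apart from at most three pieces, is a subpath of the boundary of the diagram.

In a diagram bounded by two taut paths, every spur or shell must contain one of the two corners in the interior of its outer path. So such a diagram is a possibly degenerate ladder running from one corner to the other. Each face is bounded by an arc of each path and by two *rungs*. Each rung is a vertex or a piece shared with the neighbouring face. Outside the faces the two paths coincide.

**Lemma 4.2.** *If $\beta\preceq\alpha$, then there are $y_n\in\beta$ with $|y_n|\to\infty$ and $d(y_n,\alpha)=o(|y_n|)$.*

*Proof.* By Lemma 4.1 and Corollary 2.2, we may assume that $\alpha$ is taut. Suppose that the conclusion fails, and apply Lemma 4.1 to redirections of $\beta$ to $\alpha$. We get constants $q,r_0$ and $\varepsilon>0$ such that $\alpha$ is a $q$-ray and the following holds. For every $T$ there is a taut $q$-quasi-geodesic $\gamma_T$, from $1$ to a vertex of $\alpha$ of norm greater than $T$, with
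$$d(y,\alpha)\ge\varepsilon|y|\qquad\text{for all } y\in\gamma_T \text{ with } r_0\le|y|\le T.\tag{4.1}$$

Consider a face of perimeter $\ell$ in the ladder between $\gamma_T$ and $\alpha$. Its rungs have length at most $5\sqrt\ell$, and its two arcs are $q$-quasi-geodesics. So there is $c=c(q)>0$ such that both arcs have length at least $c\ell$ whenever $\ell$ is large.

Fix $r$ large in terms of $q,r_0,\varepsilon$, and let $T>r$. Choose $y\in\gamma_T$ with $|y|=r$. By (4.1), $y$ lies on a face $\Pi$ of perimeter $\ell\ge\varepsilon r$. The last vertex $y'$ of its $\gamma_T$-arc satisfies $|y'|\gtrsim\ell$ and $d(y',\alpha)\le5\sqrt\ell$. So (4.1) forces $|y'|>T$, and hence $\ell\ge T-r$.

If a face precedes $\Pi$, its $\gamma_T$-arc comes before $y$, so its perimeter is $O(r)$. The first rung of $\Pi$ therefore lies within distance $O(r)$ of $1$. Thus $\partial\Pi$ contains $\alpha[s_0,c\ell]$, where $s_0$ does not depend on $T$.

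Letting $T\to\infty$ gives such faces with arbitrarily large perimeters $\ell<\ell'$. Then $\alpha[s_0,c\ell]$ is a piece of the smaller relator. This gives $c\ell-s_0-1\le5\sqrt\ell$, which is false for large $\ell$. ∎

By Corollary 2.2, the relation $\preceq$ is symmetric, and one function $f$ redirects equivalent $q$-rays to each other. Every class contains a geodesic ray, since every ray has a geodesic ray below it. So $\partial G$ is defined.

**Metrizability.** Let $\mathcal R_q$ be the compact metrizable space of $q$-rays, and let $K_q(\mathbf a)$ be the set of $q$-rays in $\mathbf a$. By Lemma 2.3, $\mathbf b_n\to\mathbf a$ exactly when all limit rays lie in $\mathbf a$. Applied to constant sequences, this shows that $K_q(\mathbf a)$ is closed and that $\partial G$ is $T_1$.

The same criterion shows that the sets
$$\mathcal O(q,O)=\{\mathbf a:K_q(\mathbf a)\subset O\},\qquad O\subset\mathcal R_q\text{ open},$$
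form a subbase. By compactness of $K_q(\mathbf a)$, it suffices to take $O$ in a countable base closed under finite unions. So $\partial G$ is second countable.

To prove regularity, we first claim that for each $q$ there is $q'\ge q$ with the following property: if $\mathbf c_n\to\mathbf b$, then every $\beta\in K_q(\mathbf b)$ is a limit of $q'$-rays from the classes $\mathbf c_n$.

Choose geodesic rays $\sigma_n\in\mathbf c_n$. A subsequence converges to some $\sigma\in\mathbf b$, and so agrees with $\sigma$ on longer and longer segments. Any given $f(q)$-redirection of $\beta$ to $\sigma$ therefore lands on $\sigma_n$ for large $n$ in this subsequence. Lemma 2.1 proves the claim.

Now let $\mathbf a\in\mathcal O(q,O)$. Choose an open set $O'\supset K_{q'}(\mathbf a)$ in $\mathcal R_{q'}$ whose closure misses $\mathcal R_q\setminus O$. By the claim, the closure of $\mathcal O(q',O')$ lies in $\mathcal O(q,O)$. So $\partial G$ is regular, and it is metrizable by Urysohn's theorem.

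**Noncompactness.** Relator cycles in a $C'(1/6)$ group are isometrically embedded (see [GS, §2]). Take a cycle labelled $R_n$ through $1$. Let $\sigma_n^\pm$ be its two arcs from $1$ to the antipodal point, and let $\mathbf a_n$ be the class of a $q_0$-ray through that point.

After passing to a subsequence, $\sigma_n^\pm\to\sigma^\pm$, where $\sigma^+\cup\sigma^-$ is a geodesic line. By Lemma 2.1, both $\sigma^+$ and $\sigma^-$ are limit rays of every subsequence of $(\mathbf a_n)$. These two rays are inequivalent by Lemma 4.2, because $d(\sigma^+(t),\sigma^-)=t$. So $(\mathbf a_n)$ has no convergent subsequence, and $\partial G$ is not compact.

Finally, a group hyperbolic relative to mono-directional subgroups has compact boundary [QR, §§8–9]. This proves Theorem B. ∎

## 5. Proof of Theorem C

### 5.1. The properties we use

The statement of Theorem C is unchanged if $Y$ is replaced by an equivariantly quasi-isometric graph. We prove it for every finitely generated group $G$ with the following structure.

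There is a finite set $Z\subset G$, with at least two elements, that is connected under the relation of being linked. The centralizers of the elements of $Z$ generate $G$, and the Cayley graph $Y$ with respect to their union is hyperbolic. There are also a constant $E$ and a symmetric operation $\wedge:G\times G\to G$ such that:

* **(M1)** $d(x\wedge x,x)\le E$, $\ |x\wedge1|\le E$, and $d(x\wedge y,x\wedge y')\le E\,d(y,y')$.
* **(M2)** If $(y|y')\ge(x|y)+E$, then $d(x\wedge y,x\wedge y')\le E$.
* **(M3)** Every $x$ has a *guide*: an $E$-quasi-geodesic edge path $1=g_0,\dots,g_n=x$ in $Y$ with $d(g_i\wedge x,g_i)\le E$ for all $i$.

Here $d$ is the word metric. The hypothesis of (M2) implies that $Y$-geodesics $[1,x]$ and $[y,y']$ are at distance at least $E-O(1)$.

**Right-angled Artin groups.** Let $Z$ be the set of standard generators. Their centralizers are the star subgroups. The graph $Y$ is quasi-isometric to the extension graph, which is a quasi-tree [KK]. Let $x\wedge y$ be the cubical median of $1,x,y$. Then (M1) holds.

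Write an element as a shortest product of star words, and cancel pairs of letters until the whole word is reduced. This shows that any two elements are joined by a word geodesic that passes through all vertices of some $Y$-geodesic and stays within $Y$-distance $1$ of it. This gives (M3).

A hyperplane separating $x\wedge y$ from $x\wedge y'$ separates $1$ from $x$ and separates $y$ from $y'$. Its carrier lies in a coset of a star subgroup. So the corresponding $Y$-geodesics come within distance $3$ of each other. This gives (M2).

**Mapping class groups.** Choose finitely many curves that span a connected subgraph of the curve graph, meet every orbit of curves, and have stabilizers generating $G$. Let $Z$ be the set of their Dehn twists. The centralizers are the curve stabilizers, so $Y$ is quasi-isometric to the curve graph and is hyperbolic [MM1].

We use the distance formula and the bounded geodesic image theorem [MM2, Theorems 6.12 and 3.1]. The distance formula shows that twists about distinct disjoint curves are linked. It also shows that markings are uniformly close when all their subsurface projections are uniformly close.

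Fix a marking $\mu$. Choose $x\wedge y$ so that $(x\wedge y)\mu$ is uniformly close to the Behrstock–Minsky centroid of $\mu,x\mu,y\mu$ [BM, §3]. The centroid is coarsely Lipschitz. In the curve graph of every subsurface $W$, it projects near the centre of the triangle formed by the three projections. This gives (M1).

Under the hypothesis of (M2), the curve graph geodesics $[\mu,x\mu]$ and $[y\mu,y'\mu]$ are far apart. So the two centres are close when $W$ is the whole surface. If $W$ is a proper subsurface, one of these geodesics is far from $\partial W$. Then $d_W(\mu,x\mu)$ or $d_W(y\mu,y'\mu)$ is bounded, and again the centres are close. This gives (M2).

For (M3), resolve a hierarchy from $\mu$ to $x\mu$ [MM2, §§5–6]. This gives a sequence of markings, with consecutive ones boundedly far apart, that contain the successive vertices $v_i$ of a curve graph geodesic. In every subsurface, these markings project near a geodesic joining the projections of $\mu$ and $x\mu$. So every $g$ with $g\mu$ near one of them has $g\wedge x$ near $g$.

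Take such elements $g,g'$ for the first and last markings containing $v_i$. The curves $g^{-1}v_i$ and $g'^{-1}v_i$ lie in a fixed finite set. So $g$ and $g'$ are at bounded word distance from a common coset of one of our centralizers. We can therefore join them, and then pass on to $v_{i+1}$, by boundedly many edges of $Y$ whose vertices stay near these markings. This gives a guide.

### 5.2. Conventions

Take the finite generating set inside the union of the centralizers. Extend $D$ and $h_\lambda=(\cdot|\lambda)$ linearly over the edges of $X$. Both are $1$-Lipschitz. In other formulas, points of $X$ are replaced by nearest vertices, which causes only bounded errors.

Fix $\delta$ with $(u|w)\ge\min\{(u|v),(v|w)\}-\delta$ on $Y\cup\partial Y$. For a sufficiently small $\rho>0$, the standard chain inequality for visual metrics holds (see the proof of [BH, III.H.3.21]):
$$e^{-\rho(y_0|y_n)}\le2\sum_{i<n}e^{-\rho(y_i|y_{i+1})}.$$
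For a $q$-ray $\alpha$ and integers $s<s'$, it gives
$$e^{-\rho(\alpha(s)|\alpha(s'))}\lesssim\sum_{s\le t<s'}e^{-\rho D(\alpha(t))},\tag{5.1}$$
with a constant depending only on $q$.

Fix $z\in Z$, and let $\zeta$ be the ray through its positive powers. If $c$ centralizes $z'\in Z$, the lines $\ell(g,z')$ and $\ell(gc,z')$ are adjacent. So any two lines are joined by a chain. By Lemmas 2.4 and 2.1,
$$\text{every $q$-ray redirects to $\zeta$ at every radius, with a constant depending only on $q$.}\tag{5.2}$$
Put $\infty=[\zeta]$.

### 5.3. Rapid rays

Say that a ray $\alpha$ *tends rapidly to* $\lambda\in\partial Y$ if $h_\lambda(\alpha(t))/\log t\to\infty$. This implies that $\lambda\in\Lambda$. By (5.1) and the inequality $h_\lambda\le D$, a ray tends rapidly to some point if and only if $D(\alpha(t))/\log t\to\infty$.

**Lemma 5.1.** *There are constants $L,E_1$ with the following property. If $h_\lambda(y),h_\lambda(w)\le\ell$ and $h_\lambda(y'),h_\lambda(w')\ge\ell+L$, then*
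$$d(y,w)\le E_1\big(d(y,y')+d(w,w')\big).$$

*Proof.* For large $L$ we have $(y'|w')\ge\ell+L-O(1)$ and $(y|y')\le\ell+O(1)$. By (M2), $y\wedge y'$ is within $E$ of $y\wedge w'$. Apply (M1) along the sequence
$$y,\quad y\wedge y,\quad y\wedge y',\quad y\wedge w',\quad y\wedge w.$$
This bounds $d(y,y\wedge w)$ by $E(d(y,y')+d(w,w'))+O(1)$. The same bound holds for $d(w,y\wedge w)$. The additive constant can be absorbed, because $d(y,y')\ge L$. ∎

**Lemma 5.2.** *Let $\lambda\in\Lambda$. Some geodesic ray tends rapidly to $\lambda$. For each $q$ there is a nondecreasing subexponential function $\Psi$ such that every $q$-ray $\gamma$ tending rapidly to $\lambda$ satisfies*
$$t\le\Psi\big(h_\lambda(\gamma(t))\big)\qquad\text{for all }t.\tag{5.3}$$
*The function $\Psi$ depends only on $q$ and on a nondecreasing subexponential upper bound $F$ for $F_\lambda$.*

*Proof.* Put $\theta=1+1/(2q^2E_1)$ and
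$$\Psi(\ell)=2q\,\sup_{i\ge0}\ \theta^{-i}\big(q+E_1F(\ell+(i+1)L)\big).$$
This function is finite, nondecreasing and subexponential.

Let $\gamma$ be any $q$-quasi-geodesic starting at $1$. Suppose that $t_0>\Psi(\ell)$, where $\ell=h_\lambda(\gamma(t_0))$. Let $t_i$ be the first later time at which $h_\lambda=\ell+iL$, if there is one. Apply Lemma 5.1 with $y=\gamma(t_i)$, $y'=\gamma(t_{i+1})$, $w=1$, and $w'$ a minimizer in the definition of $F_\lambda$. This gives
$$t_i/q-q\le E_1\big(q(t_{i+1}-t_i)+F(\ell+(i+1)L)\big).$$
By induction and the definition of $\Psi$, we get $t_i\ge\theta^it_0$ whenever $t_i$ exists. This is impossible for a ray tending rapidly to $\lambda$, which proves (5.3).

For existence, take geodesics from $1$ to minimizers for $F_\lambda(n)$, and let $\sigma$ be a subsequential limit. Suppose that $\sigma$ violates (5.3) at a time $t_0$. Then infinitely many of these geodesics violate it at the same point. For these $n$ we get $F_\lambda(n)\ge\theta^{\lfloor(n-\ell)/L\rfloor}t_0$, contradicting $\lambda\in\Lambda$. So $\sigma$ satisfies (5.3), and therefore tends rapidly to $\lambda$. ∎

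**Proposition 5.3.** *For $\lambda\in\Lambda$, the rays tending rapidly to $\lambda$ form a single minimal class. This class contains a geodesic ray and satisfies Assumption 2.*

*Proof.* Let $\alpha$ tend rapidly to $\lambda$, and let $\beta\preceq\alpha$. The redirecting rays tend rapidly to $\lambda$ and have uniform constants. So they satisfy (5.3) with a common $\Psi$. Then $\beta$ satisfies it too, and tends rapidly to $\lambda$.

Now let $\alpha,\beta$ be any $q$-rays tending rapidly to $\lambda$. Let $t_i$ and $t'_i$ be their first times with $h_\lambda=iL$. The product $t_it'_i$ is subexponential and both factors increase. So along a subsequence, both $t_{i+1}/t_i$ and $t'_{i+1}/t'_i$ tend to $1$. Along this subsequence, Lemma 5.1 gives
$$d(\alpha(t_i),\beta(t_i'))=o(t_i+t_i')=o\big(|\alpha(t_i)|+|\beta(t_i')|\big).$$
By Corollary 2.2, each ray can be $f(q)$-redirected to the other at every radius. The geodesic representative is given by Lemma 5.2. ∎

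### 5.4. The remaining rays

**Lemma 5.4.** *For all $q$ and $\varepsilon>0$ there is $C$ with the following property. Suppose that a $q$-ray $\alpha$ contains a point $x$ with $(1+|x|)e^{-\varepsilon D(x)}\ge R$. Then some $C$-escaping path follows $\zeta$ for time at least $R$ and ends on $\alpha$.*

*Proof.* We may assume that $\varepsilon\le\rho/2$. Constants below depend only on $q$ and $\varepsilon$. Maximize $(1+|y|)e^{-\varepsilon D(y)}$ over the initial segment of $\alpha$ ending at $x$. Replace $x$ by a maximizing point $\alpha(T)$, and call the maximum $W$. Then $W\ge\max\{R,1\}$, and
$$t\lesssim We^{\varepsilon D(\alpha(t))}\qquad(0\le t\le T).$$
Let $g_0,\dots,g_n$ be a guide for $x$.

*Step 1: we have $|g_i|\lesssim We^{\varepsilon D(g_i)}$.* Fix $g=g_i$, and put
$$S=We^{\varepsilon D(g)},\qquad \omega_t=e^{-\rho(D(\alpha(t))-D(g))}.$$
Then $\omega_t\lesssim(S/t)^{\rho/\varepsilon}$ for $1\le t\le T$. Since $\rho/\varepsilon\ge2$, summing over the integers $t\le T$ gives $\sum_t\min\{1,\omega_t\}\lesssim S$.

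Fix a small constant $\eta>0$. Grouping greedily, divide $[0,T]$ into $O(S)$ intervals of two kinds. An interval of the first kind has length at most $1$. An interval $[s,s']$ of the second kind has integer endpoints and satisfies $\sum_{s\le t<s'}\omega_t\le\eta$.

Across an interval of the first kind, $g\wedge\alpha(t)$ moves a bounded distance by (M1). For an interval of the second kind, (5.1) and the choice of $\eta$ give
$$(\alpha(s)|\alpha(s'))\ge D(g)+E\ge(g|\alpha(s))+E.$$
So $g\wedge\alpha(t)$ moves at most $E$ across it, by (M2). The point $g\wedge\alpha(t)$ starts near $1$ by (M1) and ends near $g$ by (M3). Hence $|g|\lesssim S$.

*Step 2: the path.* Put $N_i=\lceil QWe^{\varepsilon D(g_i)}\rceil$, where $Q$ is a large constant. Then $N_{i+1}\asymp N_i$. By Step 1, $1+|g_i|+|g_{i+1}|$ is as small a fraction of $N_i$ as we wish.

Follow $\zeta$ to $z^{N_0}$. To go from $g_iz^{N_i}$ to $g_{i+1}z^{N_{i+1}}$, choose $z'\in Z$ commuting with $g_i^{-1}g_{i+1}$, and proceed as follows.

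1. Use at most $|Z|$ flat moves to reach $g_iz'^{N_i}$.
2. Follow a geodesic of length $d(g_i,g_{i+1})$ to $g_{i+1}z'^{N_i}$.
3. Use flat moves to reach $g_{i+1}z^{N_i}$, and move along the line to $g_{i+1}z^{N_{i+1}}$.

This stage has length $O(N_i)$, and the norm is $\gtrsim N_i$ throughout.

The guide is a quasi-geodesic in a hyperbolic space, so $D(g_i)\ge D(g_l)+(i-l)/E-O(1)$ for $l\le i$. Thus $\sum_{l\le i}N_l\lesssim N_i$, and the path is uniformly escaping.

Finally, $N_n\asymp1+|x|$. After correcting the sign by flat moves, descend from $xz^{\pm N_n}$ to $x$ by reversing a take-off. This has length $O(1+|x|)$, and the norm is $\gtrsim|x|$ throughout. ∎

### 5.5. Conclusion

Suppose that $D(\alpha(t))/\log t$ does not tend to infinity. Then $(1+|x|)e^{-\varepsilon D(x)}$ is unbounded on $\alpha$ for some $\varepsilon>0$. Lemmas 5.4 and 2.1 give $\zeta\preceq\alpha$. By (5.2), $[\alpha]=\infty$.

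Together with Proposition 5.3 and (5.2), this proves Assumptions 1 and 2 and parts (1) and (2).

By (5.2), every neighbourhood of $\infty$ is the whole boundary. A sequence that contains $\infty$ infinitely often has $\zeta$ as a limit ray. By Lemma 2.3 it does not converge to a point of $\Lambda$. So $\Lambda$ is open, which proves (3).

For (4), suppose first that $\lambda_k\to\lambda$ in $\partial Y$ and that $\sup_kF_{\lambda_k}$ is subexponential. For fixed $q$, inequality (5.3) holds for all the $\lambda_k$ with one function $\Psi$. For each fixed $x$ we have $\limsup_kh_{\lambda_k}(x)\le h_\lambda(x)+\delta$. So every limit ray $\beta$ satisfies $t\le\Psi(h_\lambda(\beta(t))+\delta+1)$, and tends rapidly to $\lambda$. By Lemma 2.3, $\lambda_k\to\lambda$ in $\partial G$.

Conversely, suppose that $\lambda_k\to\lambda$ in $\partial G$. Choose geodesic rays $\sigma_k$ in the classes $\lambda_k$, and fix $0<\varepsilon\le\rho/2$. Each number
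$$W_k=\sup_{x\in\sigma_k}(1+|x|)e^{-\varepsilon D(x)}$$
is finite. If the $W_k$ were unbounded, Lemmas 5.4 and 2.1 would make $\zeta$ a limit ray of $(\lambda_k)$, contrary to Lemma 2.3. So they are bounded.

Now (5.1) gives $e^{-\rho h_{\lambda_k}(\sigma_k(t))}\lesssim t^{1-\rho/\varepsilon}$ for $t\ge1$, uniformly in $k$. Hence
$$t\lesssim e^{2\varepsilon h_{\lambda_k}(\sigma_k(t))}\qquad\text{uniformly in }k.\tag{5.4}$$
Since $\varepsilon$ was arbitrary, $\sup_kF_{\lambda_k}$ is subexponential.

Every subsequence of $(\sigma_k)$ has a further subsequence converging to a geodesic ray $\sigma$. By Lemma 2.3, $\sigma$ lies in the class $\lambda$. For a fixed integer $t$ and large $k$ in this subsequence, $\sigma_k(t)=\sigma(t)$. Therefore
$$(\lambda_k|\lambda)\ge\min\{h_{\lambda_k}(\sigma_k(t)),\,h_\lambda(\sigma(t))\}-\delta.$$
By (5.4), the right side tends to infinity with $t$, uniformly in $k$. Thus $\lambda_k\to\lambda$ in $\partial Y$. This proves Theorem C. ∎
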